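\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}
\newtheorem{teo}[lema]{Theorem}
\newtheorem{coro}[lema]{Corollary}
\newtheorem{ques}[lema]{Question}
\theoremstyle{definition}
\newtheorem{ej}[lema]{Example}

\newcommand{\D}{\Delta}
\newcommand{\pp}{\mathsf p}
\newcommand{\qq}{\mathsf q}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\lo}{{\circ}}
\newcommand{\pl}{{\bullet}}
\DeclareMathOperator{\Mid}{Mid}

\begin{document}

\title{The homotopy types of all complexes of multichains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nazir and Welker attach to a finite poset $P$ and a strictly increasing map $\imath:[r]\to[2r]$ a clique complex on the $r$-multichains of $P$. They show that $2^r$ of these maps give subdivisions of the order complex. We determine the homotopy type for every $\imath$ and every $P$. For $2\cdot 3^{r-1}$ maps the complex collapses onto a subdivision of the order complex. For all other maps each component is homotopy equivalent to a wedge of circles and $2$-spheres, and we give closed formulas for their numbers. We also decide which members of a larger family, proposed by Nazir and Welker, preserve the homotopy or homeomorphism type of every poset. This answers the questions at the end of their paper.
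\end{abstract}

\maketitle

\section{Introduction}

Throughout, $P$ is a finite nonempty poset, $\D(P)$ is its order complex, and $P_r$ is the set of multichains $x:x_1\le\dots\le x_r$ in $P$. A strictly increasing map $\imath:[r]\to[2r]$ defines a relation $\preceq\,=\,\preceq_\imath$ on $P_r$, in which $x\preceq y$ means that for all $t\in[r]$
\begin{equation}\label{eq:def}
x_t\ge y_{t'}\ \text{ for } t'\le\imath(t)-t,\qquad x_t\le y_{t'}\ \text{ for } t'>\imath(t)-t .
\end{equation}
Let $K_\imath(P)$ be the clique complex of the graph on $P_r$ that joins distinct related multichains. This is the complex $\D(G_\imath(P_r))$ of Nazir and Welker \cite{NW}. The family contains the interval subdivision \cite{Walker} and the edgewise subdivisions \cite{EG} of $\D(P)$.

By \cite[Theorem 1.1]{NW}, $K_\imath(P)$ subdivides $\D(P)$ exactly when $\preceq$ is reflexive. Unless $P$ is an antichain, this means that $\imath(t)\in\{2t-1,2t\}$ for all $t$. By \cite[Theorem 1.3]{NW}, $K_\imath(P)\simeq\D(P)$ when $\preceq$ is transitive. Nazir \cite{Nazir} computed the face numbers in the reflexive case, and the analogous subdivisions of simplicial sets had been classified by Velcheva \cite{Velcheva}. For the other maps the only computation of a homotopy type known to us is \cite[Example 4.1]{NW}, in which a three element chain gives a circle. Nazir and Welker ask which $\imath$ preserve the homotopy type of every $P$, and what the homotopy type of $K_\imath(P)$ is in general \cite[Question 4.2]{NW}. We answer both parts.

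The \emph{word} of $\imath$ has length $2r$, with the letter $\pp$ in the positions $\imath(1),\dots,\imath(r)$ and $\qq$ elsewhere. Cutting it after every prefix with equally many letters of each kind splits it into \emph{factors}. (The same factorization is used for type-graphs in \cite{AKRR}.) A factor $\pp^n\qq^n$ or $\qq^n\pp^n$ is a \emph{pyramid}, and $\imath$ is \emph{pyramidal} if all its factors are pyramids.

\begin{teo}\label{teo:class}
If $P$ contains a chain with three elements, the following are equivalent.
\begin{enumerate}
\item The map $\imath$ is pyramidal.
\item $K_\imath(P)$ collapses onto a subdivision of $\D(P)$.
\item $K_\imath(P)$ is homotopy equivalent to $\D(P)$.
\item $K_\imath(P)$ and $\D(P)$ have the same first Betti number.
\end{enumerate}
The implication $(1)\Rightarrow(2)$ holds for every $P$.
\end{teo}

There are $\sum_k\binom{r-1}{k-1}2^k=2\cdot3^{r-1}$ pyramidal maps. The two theorems of \cite{NW} cover $2^{r+1}-2$ of them: those whose pyramids all have length two, and those whose pyramids start alternately with the two letters. Posets without a three element chain are treated in Corollary \ref{cor:small}.

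To describe the remaining complexes we read some numbers off the word. Let $s$ be the number of factors that are not pyramids, and let $2h$ be the total length of the pyramids. Read each of those $s$ factors from the end at which it has the letter $\qq$, so that it becomes
\begin{equation}\label{eq:runs}
\qq^{m_1}\pp^{n_1}\cdots\qq^{m_j}\pp^{n_j},\qquad j\ge2,\quad m_i,n_i\ge1 .
\end{equation}
Put $M_i=m_1+\dots+m_i$, $N_i=n_1+\dots+n_i$ and $\omega_i=\max\{0,N_i-M_{i-1}+1\}$. Each parameter in the first row below is the sum, over these $s$ factors, of the quantity under it.
\[
\begin{array}{c|c|c|c|c|c|c}
\al&\al'&\be&\be'&\nu&\ep&\eta\\ \hline
m_1&n_j&n_1&m_j&\sum_{1<i<j}\omega_i&\#\{1<i<j:\omega_i>0\}&\#\{1\le i<j:\omega_i\omega_{i+1}>0\}
\end{array}
\]
With $U_i=u^{s-1+ih}$ and $Y=u^{\be+\be'+\nu}-u^\be-u^{\be'}+1$ we define the polynomials
\begin{align*}
B={}&U_0\big[(u^{h+\al}-1)(u^{h+\al'}-1)(u^hY-u^\ep+1)+(u^{h+\be}-1)(u^{h+\be'}-1)(u^\eta-1)\big],\\
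E={}&u^{r-1}-u^{2r-1}+U_0-U_1(u^\al+u^{\al'}-1)\\
&+U_2\big(u^{\al+\al'}+u^\al(u^\be-1)+u^{\al'}(u^{\be'}-1)\big)+U_3u^{\al+\al'}Y .
\end{align*}
Let $\zeta_P:\mathbb Z[u]\to\mathbb Z$ be the linear map with $\zeta_P(u^n)=|P_{n+1}|$. Equivalently, $\zeta_P((u-1)^n)$ is the number $f_n$ of $n$-dimensional faces of $\D(P)$. Since $K_\imath(P)$ is the disjoint union of the complexes of the components of $P$, it suffices to treat connected posets.

\begin{teo}\label{teo:wedge}
Let $P$ be connected and suppose that $\imath$ is not pyramidal. Then $K_\imath(P)$ is homotopy equivalent to a wedge of $1+\zeta_P(B-E)$ circles and $\zeta_P(B)$ spheres of dimension two.
\end{teo}

Thus for connected $P$ the homotopy type of $K_\imath(P)$ is either that of $\D(P)$, or it depends on $\D(P)$ only through its face numbers.

Section \ref{sec:rel} translates $\preceq$ into a directed graph on $r+1$ vertices that does not depend on $P$. Section \ref{sec:top} contains the proofs of both theorems. In Section \ref{sec:final} we turn to the larger family of \cite[Question 4.4]{NW} and state a remaining problem.

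\section{The relation $\preceq_\imath$ and its directed graph}\label{sec:rel}

We encode multichains by Birkhoff duality; a similar duality underlies \cite{Velcheva}. For $x\in P_\ell$ and an order ideal $J\subseteq P$ let $x(J)=\#\{t:x_t\in J\}$. Then $x_t\in J$ if and only if $x(J)\ge t$, so this function determines $x$.

For a linearly ordered set $S=\{\sigma_0<\dots<\sigma_\ell\}$ with $\ell\ge1$, let $P(S)$ be the set of functions $J\mapsto\sigma_{x(J)}$ with $x\in P_\ell$. We place the \emph{entry} $x_t$ in the gap between $\sigma_{t-1}$ and $\sigma_t$. The two ends $\sigma_0,\sigma_\ell$ are always among the \emph{values} of the function, and
\begin{equation}\label{eq:count}
|P(S)|=\zeta_P(u^{|S|-2}).
\end{equation}
Call a map $S\to S'$ \emph{admissible} if it is weakly increasing and preserves both ends. Composition with such a map sends $P(S)$ to $P(S')$: each gap of $S'$ receives the entry of the gap of $S$ at which the map jumps over it. In particular, if $S'\subseteq S$ contains both ends, then $P(S')$ consists of the elements of $P(S)$ with values in $S'$.

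\begin{lema}\label{lem:lift}
Let $\psi:S\to S'$ be admissible and $\xi\in P(S')$. Suppose that each value $\sigma$ of $\xi$ has a chosen preimage $\phi(\sigma)$, the ends of $S$ being chosen for the ends of $S'$. Then $\phi\circ\xi\in P(S)$, and its entries are among those of $\xi$.
\end{lema}
\begin{proof}
As $\psi$ is weakly increasing, $\phi$ is increasing. So it is admissible on the set of values of $\xi$.
\end{proof}

Let $V=\{0,\dots,r\}$, so that $P(V)=P_r$. The directed graph $D_\imath$ on $V$ has an arc $a\to b$ if some prefix of the word, possibly empty, has $a$ letters $\pp$ and $b$ letters $\qq$. Put
\[
X_m=\{(a_0,\dots,a_m)\in V^{m+1}: a_i\to a_j\text{ for all }i<j\}.
\]
The set $X_1$ of arcs is a lattice path, so \emph{any two arcs are comparable coordinatewise}. Hence every $X_m$ is linearly ordered by the coordinatewise order. We call the elements of $X_2$ \emph{triples}.

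\begin{lema}\label{lem:dict}
We have $x\preceq y$ if and only if $x(J)\to y(J)$ for all ideals $J$. The set $P(X_m)$ consists of the tuples $(x^0,\dots,x^m)$ with $x^i\preceq x^j$ for all $i<j$.
\end{lema}
\begin{proof}
Write the entries of $x$ in the positions of $\pp$ and those of $y$ in the positions of $\qq$. Then $x\preceq y$ says that this shuffle is a multichain, that is, that for each $J$ its entries in $J$ form a prefix. This gives the first claim and one inclusion in the second. If $x^i\preceq x^j$ for all $i<j$, then all entries can be sorted into one multichain $z$, and $z(J)=\sum_ix^i(J)$. Now apply Lemma \ref{lem:lift} to the coordinate sum, which is injective on $X_m$.
\end{proof}

By \eqref{eq:def}, $\preceq$ is contained in the partial order $\trianglelefteq$ given by $x_t\le y_t$ when $\imath(t)<2t$ and $x_t\ge y_t$ otherwise. So the $m$-simplices of $K_\imath(P)$ are the tuples in $P(X_m)$ without repetitions. Exchanging $\pp$ and $\qq$ reverses $\preceq$ and all arcs. Thus every statement below has a \emph{dual}, which we use freely.

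A vertex $a$ is \emph{looped} if $a\to a$, and \emph{plain} otherwise. Let $L=\{0=d_0<\dots<d_k=r\}$ be the set of looped vertices. The $i$th factor contributes the arcs inside the \emph{segment} $[d_{i-1},d_i]$. Apart from the two loops, these all go up or all go down. For a pyramid they are $d\to d'$ and $d\to b\to d'$, where $\{d,d'\}=\{d_{i-1},d_i\}$ and $b$ runs through the plain vertices of the segment. For any other factor $d_{i-1}$ and $d_i$ are not adjacent.

For an arc $(a,c)$ let $\Mid(a,c)=\{b:a\to b\to c\}$. This is an interval of integers, since the out-neighbours and the in-neighbours of a vertex form intervals. It contains every looped end of the arc.

\begin{lema}\label{lem:local}
Let $(a,b,c)$ be a triple.
\begin{enumerate}
\item $b$ lies weakly between $a$ and $c$. If $b$ is looped, then $b\in\{a,c\}$.
\item If $b$ is plain, it determines $a$ and $c$. If $c$ is plain, it determines $a$.
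\item For $b'\in\Mid(a,c)$ we have $b\to b'$ if and only if $b=a$ or $b'=c$.
\end{enumerate}
\end{lema}
\begin{proof}
(1) If $b$ is plain, then $a\to b$ and $b\to c$ lie in one segment and have the same direction. If $b$ is looped, then $(a,c)$ is comparable with $(b,b)$. So for $b\notin\{a,c\}$ these two arcs would lie in one segment and have opposite directions.

(2) Reflecting $V$ if necessary, assume that the arcs of the segment go up. If $b$ is plain and $(a',b,c')$ is a triple, then $a<a'$ makes $(a,c)$ and $(a',b)$ incomparable, and $c'<c$ makes $(a,c)$ and $(b,c')$ incomparable. If $c$ is plain and $(a',b',c)$ is a triple, then $a<a'$ makes $(a,c)$ and $(a',b')$ incomparable. The reverse inequalities are excluded by symmetry.

(3) Sufficiency is clear. If $b\ne a$ and $b'\ne c$, then $(b,b')$ and $(a,c)$ are incomparable by (1).
\end{proof}

For $i=0,1,2$ let $V_i$ be the set of $i$th coordinates of triples, and let $A_i$ be the set of arcs obtained from triples by deleting the $i$th coordinate. Lying in a common set $\Mid(a,c)$ generates an equivalence relation on $V_1$. We call its classes \emph{clusters} and write $\cl b$ for the cluster of $b$. Clusters are intervals, so they form a linearly ordered set $\mathcal C$. Consecutive vertices of a cluster lie in a common set $\Mid(a,c)$, so Lemma \ref{lem:local}(2) gives:
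\begin{itemize}
\item[$(*)$] Two vertices of a cluster with no looped vertex strictly between them lie in a common set $\Mid(a,c)$.
\end{itemize}
A \emph{hinge} is an arc in $A_0\cap A_2$ with two plain ends.

\begin{lema}\label{lem:cluster}\
\begin{enumerate}
\item A nonempty set $\Mid(a,c)$ with $a,c$ plain is a cluster and contains no arc. Every other cluster contains a looped vertex. Moreover $\cl{d_{i-1}}=\cl{d_i}$ if and only if the $i$th factor is a pyramid.
\item For a triple $(a,b,c)$ the cluster $\cl b$ is determined by $c$. If $(a,c)\in A_0$, then $a$ or $c$ is looped, and $\cl a=\cl b$.
\item Every $c\in V_1\cap V_2$ is the head of an arc in $A_0\cap A_2$.
\item A hinge joins two different clusters and is determined by them. Any other arc in $A_0\cap A_2$ lies inside a cluster.
\end{enumerate}
\end{lema}
\begin{proof}
We again assume that the arcs of the segment under consideration go up.

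(1) The first sentence follows from the three parts of Lemma \ref{lem:local}. All other sets $\Mid(a,c)$ contain a looped vertex. By $(*)$ and Lemma \ref{lem:local}(1), $d_{i-1}$ and $d_i$ share a cluster exactly when they are adjacent.

(2) If $c$ is looped, then $\cl b=\cl c$. If it is plain, use Lemma \ref{lem:local}(2). Now let $(a',a,c)$ be a triple. If $a$ is looped, then $a,b\in\Mid(a,c)$. Otherwise $a'<a<b\le c$, and comparing $(a',c)$ with $(a,b)$ gives $b=c$. Then $c$ is looped and $a,b\in\Mid(a',c)$.

(3) For looped $c$ take the loop. Otherwise let $(a,b,c)$ and $(b',c,e)$ be triples. Comparing $(b,c)$ with $(b',e)$ gives $b\le b'<c$. The out-neighbours of $a$ form an interval, so $(a,b',c)$ is a triple.

(4) Let $(a,b,c)$ and $(b,c,e)$ be triples. If $c$ or $b$ is looped, then both lie in $\Mid(a,c)$ or in $\Mid(b,e)$, respectively. If both are plain, they are interior to one segment, and $\cl b=\cl c$ would give $c\in\Mid(a,c)$ by $(*)$. This is impossible for plain $c$. A second hinge $(b',c')$ between the same clusters overlaps $(b,c)$, so it lies in the same segment. By $(*)$ and Lemma \ref{lem:local}(2), $\cl b=\cl{b'}$ gives $c=c'$, and $\cl c=\cl{c'}$ gives $b=b'$.
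\end{proof}

Let $W$ consist of the looped vertices and the vertices in segments of pyramids. Adding up over the pyramids, we find that $W$ contains
\begin{equation}\label{eq:W}
s+1+h\ \text{ vertices},\qquad s+1+2h\ \text{ arcs},\qquad s+1+3h\ \text{ triples}.
\end{equation}
These vertices lie in all $V_i$, and these arcs lie in all $A_i$. We record the type of an arc or triple by writing $\lo$ for a looped and $\pl$ for a plain coordinate.

\begin{lema}\label{lem:numbers}
The triples, arcs and vertices not contained in $W$ are as follows.
\begin{enumerate}
\item There are $\al,\al',\be,\be',\nu$ triples of types $\lo\lo\pl$, $\pl\lo\lo$, $\lo\pl\pl$, $\pl\pl\lo$, $\pl\pl\pl$, respectively, and no others.
\item There are $\al$ arcs of type $\lo\pl$. They lie in $A_0\cap A_1$, and $\be$ of them lie in $A_2$. There are $\al'$ arcs of type $\pl\lo$. They lie in $A_1\cap A_2$, and $\be'$ of them lie in $A_0$.
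\item Of the arcs of type $\pl\pl$, exactly $\be+\nu$ lie in $A_0$, $\be'+\nu$ lie in $A_2$, and $\eta$ lie in both. Exactly $\ep$ lie in $A_1$, and these lie in neither $A_0$ nor $A_2$.
\item The sets $V_1$, $V_2$, $V_1\cap V_2$, $V_0$, $V_0\cap V_1$ have $\be+\be'+\nu$, $\al+\ep$, $\be+\eta$, $\al'+\ep$, $\be'+\eta$ elements outside $W$, respectively.
\end{enumerate}
Moreover $|\mathcal C|=s+1+\ep$.
\end{lema}
\begin{proof}
Reading a factor backwards reflects its segment. So consider a factor \eqref{eq:runs}, and shift its segment to start at $0$. Its arcs are $(N_{i-1},c)$ for $M_{i-1}\le c\le M_i$ and $(a,M_i)$ for $N_{i-1}\le a\le N_i$. Thus $m_1$ arcs have type $\lo\pl$ and $n_j$ have type $\pl\lo$. By Lemma \ref{lem:local}(1) these correspond to the nonconstant triples with looped middle.

A triple $(a,b,c)$ with plain middle satisfies $(a,b)<(a,c)<(b,c)$. Hence $(a,c)$ is a corner $(N_{i-1},M_i)$ of the path, and
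\begin{equation}\label{eq:mid}
\Mid(N_{i-1},M_i)=[M_{i-1},N_i]
\end{equation}
has $\omega_i$ elements. We get $n_1$ triples of type $\lo\pl\pl$ for $i=1$, $m_j$ of type $\pl\pl\lo$ for $i=j$, and $\omega_i$ of type $\pl\pl\pl$ for the other $i$. It also follows that the hinges are the arcs $(N_i,M_i)$ with $\omega_i\omega_{i+1}>0$. With Lemmas \ref{lem:local}(2) and \ref{lem:cluster}(2) this proves (1)--(3).

By Lemmas \ref{lem:local}(2) and \ref{lem:cluster}(3), the plain elements of $V_2$ and of $V_1\cap V_2$ correspond to the arcs with plain head in $A_1$ and in $A_0\cap A_2$. This statement, its dual and (1) give (4). The clusters are counted by Lemma \ref{lem:cluster}(1).
\end{proof}

\section{Topology of the complexes $K_\imath(P)$}\label{sec:top}

We write $K=K_\imath(P)$, and $K[Z]$ for the subcomplex induced on $Z\subseteq P_r$. We first deal with the pyramids. If $\imath$ is not pyramidal, we then show that $K$ is at most two-dimensional up to homotopy and has the fundamental groupoid of a graph.

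The first lemma is a variant of the usual argument for closure operators. Its proof deletes dominated vertices, as in \cite{BM}.

\begin{lema}\label{lem:retract}
Let $\preceq$ be a relation on a finite set $Z$ that is contained in a partial order. Let $\rho:Z\to Z$ be idempotent with $\rho x\preceq x$ for all $x$, and suppose that $x\preceq y$ implies $\rho x\preceq y$ and $\rho x\preceq\rho y$. Then the clique complex of $\preceq$ collapses onto the subcomplex induced on $\rho(Z)$.
\end{lema}
\begin{proof}
Delete the vertices $y\notin\rho(Z)$ in the order of a linear extension. When $y$ is reached, a remaining neighbour $x\preceq y$ satisfies $x=\rho x\preceq\rho y$, and a neighbour $z\succeq y$ satisfies $\rho y\preceq z$. So the link of $y$ is a cone with apex $\rho y$, and deleting $y$ is a collapse.
\end{proof}

\begin{prop}\label{prop:W}
$K[P(W)]$ collapses onto $K[P(L)]$. For $s=0$ the latter is a subdivision of $\D(P)$. For $s\ge1$ it has $|P_s|$ components, all contractible.
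\end{prop}
\begin{proof}
Let $\rho:W\to L$ fix $L$ and send each plain vertex to its only in-neighbour. This map is admissible. On $W$ we have $\rho a\to a$, and $a\to b$ implies $\rho a\to b$ and $\rho a\to\rho b$. Lemmas \ref{lem:dict} and \ref{lem:retract} give the collapse.

Identify $P(L)$ with $P_k$. Then $x\preceq y$ means that $x_i,y_i\le x_{i+1},y_{i+1}$ for $i<k$, and that $x_i\le y_i$, $x_i\ge y_i$ or $x_i=y_i$ according as the $i$th factor is $\pp^n\qq^n$, $\qq^n\pp^n$ or not a pyramid. For $s=0$ this is the relation of a map $\imath':[k]\to[2k]$ with $\imath'(t)\in\{2t-1,2t\}$. It gives a subdivision of $\D(P)$ by \cite[Theorem 1.1]{NW}, and trivially so if $k=1$.

For $s\ge1$ the entries at the $s$ indices of the third kind do not change along edges. Freeze them in one of the $|P_s|$ possible ways. If $i$ is an unfrozen index next to a frozen index $i'$, then replacing $x_i$ by $x_{i'}$ satisfies the hypotheses of Lemma \ref{lem:retract} or its dual, by the above description of $\preceq$. So we may freeze $i$ as well. In the end a single vertex remains.
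\end{proof}

\begin{prop}\label{prop:dim}
If $\imath$ is not pyramidal, then $K$ is homotopy equivalent to a finite CW complex of dimension at most two, and $\chi(K)=\zeta_P(E)$.
\end{prop}
\begin{proof}
An arc inside $W$ has all its middles in $W$. So a simplex whose first and last vertices lie in $P(W)$ belongs to $K[P(W)]$. For an edge $x\preceq z$ outside $K[P(W)]$ put
\[
\hat I=\{y:(x,y,z)\in P(X_2)\},\qquad I=K[\hat I\setminus\{x,z\}].
\]
Let $F$ be the set of arcs with a looped end. Let $F^+$ consist of the loops and the arcs of type $\lo\pl$, and $F^-$ of the loops and the arcs of type $\pl\lo$.

\medskip
\noindent{\sf Claim:} Every component of $I$ is contractible, and
\begin{align*}
\chi(I)-1={}&\#\{y\in\hat I:(x,y)\notin P(F),\ (y,z)\notin P(F)\}-\mathbf 1_{(x,z)\notin P(F)}\\
&+\#\{y\in\hat I:(x,y)\in P(F^+),\ (y,z)\notin P(F)\}-\mathbf 1_{(x,z)\in P(F^+)}\\
&+\#\{y\in\hat I:(x,y)\notin P(F),\ (y,z)\in P(F^-)\}-\mathbf 1_{(x,z)\in P(F^-)} .
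\end{align*}
In proving this we write $(a,b,c)$ for the value of $(x,y,z)$ at an ideal.

\smallskip
\noindent{\sf Case A:} $(x,z)\notin P(F)$. At some ideal $a$ and $c$ are plain, and then so is $b$. By Lemma \ref{lem:local}(3), $I$ has vertex set $\hat I$ and no edges. The first line of the formula equals $|\hat I|-1$, and the other lines vanish.

\smallskip
\noindent{\sf Case B:} $(x,z)\in P(F)$. The multichains $x,z$ do not both lie in $P(L)$, and by duality we assume $z\notin P(L)$. Then the third line vanishes. For $(x,y)\in P(F)$ let $\mu(y)$ have the value $y(J)$ where this is looped, and $x(J)$ elsewhere. By Lemma \ref{lem:lift}, $\mu(y)\in P(L)$ and $(x,\mu(y),y)\in P(X_2)$. Note that $\mu(y)=x$ exactly when $(x,y)\in P(F^+)$.

First let $y\in\hat I$ with $(y,z)\in P(F)$. Wherever $c$ is plain, $b$ is looped and therefore equals $a$. Hence $y\preceq\mu(z)$. So the vertices of $I$ of this kind span a cone with apex $\mu(z)$ if $\mu(z)\ne x$. If $\mu(z)=x$ there are none, by antisymmetry.

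Now let $y\in\hat I$ with $(y,z)\notin P(F)$. Then $y\ne x,z$, and at some ideal $b$ and $c$ are plain. By Lemma \ref{lem:local}(3), $y$ has no successor in $\hat I$. In particular the vertices of this kind are pairwise nonadjacent. If $(x,y)\notin P(F)$, then dually $y$ has no predecessor and is isolated. Suppose $(x,y)\in P(F)$. Then $\mu(y)\in\hat I$. By Lemma \ref{lem:local}(3), a predecessor $y'\in\hat I$ of $y$ has the value $a$ wherever $b$ is plain, so $y'\preceq\mu(y)$. Thus $y$ is isolated in $I$ if $\mu(y)=x$. Otherwise its link is a cone with apex $\mu(y)$, and it can be deleted by a collapse. This proves the claim.

\medskip
We build $K$ from $K[P(W)]$ and the remaining vertices. Go through the edges $e=\{x\preceq z\}$ outside $K[P(W)]$ by increasing size of the interval $[x,z]$ of $\trianglelefteq$, and add all simplices with first vertex $x$ and last vertex $z$. This glues the join $e*I$ along $\partial e*I$, that is, it attaches a cone over the suspension of $I$. Up to homotopy we attach a $1$-cell if $I$ has no vertices, and $\chi(I)-1$ cells of dimension two otherwise. This proves the first assertion.

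Each step changes $\chi$ by $\chi(I)-1$. We sum the terms of the claim over all $e$ by \eqref{eq:count}, \eqref{eq:W} and Lemma \ref{lem:numbers}. For this, note that $W$ contains $s+1+h$ arcs of $F^+$ and $s+1+2h$ triples $(a,b,c)$ with $(a,b)\in F^+$, and that all its arcs lie in $F$. The contributions to $\chi(K)$ are the values of $\zeta_P$ at
\[
\begin{array}{ll}
U_0+u^{r-1}-U_1&\text{(initial complex, by Proposition \ref{prop:W}),}\\[2pt]
U_3u^{\al+\al'}Y-(u^{2r-1}-U_2u^{\al+\al'})&\text{(first line),}\\[2pt]
U_2u^{\al}(u^\be-1)-U_1(u^\al-1)&\text{(second line),}\\[2pt]
U_2u^{\al'}(u^{\be'}-1)-U_1(u^{\al'}-1)&\text{(third line).}
\end{array}
\]
These add up to $E$.
\end{proof}

For the fundamental group we need a family of auxiliary complexes.

\begin{lema}\label{lem:colour}
Let $S\subseteq X_m$ contain both ends, and let $\psi:S\to S'$ be admissible and surjective, with $|S'|\ge2$. Suppose that each fibre of $\psi$ is connected under changes of a single coordinate. For $\gamma\in P(S')$ let $T_\gamma$ be the complex with facets $\{(x^0,0),\dots,(x^m,m)\}$, where $\xi=(x^0,\dots,x^m)\in P(S)$ and $\psi\circ\xi=\gamma$. Then $T_\gamma$ is $(m-1)$-connected.
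\end{lema}
\begin{proof}
A gap of $S$ inside a fibre is crossed by a change of a single coordinate. So exactly one coordinate increases at this gap, and we take its index as the colour of the gap. At the other gaps, of which there is at least one, $\gamma$ prescribes the entry of $\xi$. Call them frozen. The entries of $x^i$ are those of $\xi$ in the gaps where coordinate $i$ increases. Hence the vertex $(x^i,i)$ amounts to the list of entries in the gaps of colour $i$.

We prove the assertion for the complex $T$ that arises in this way from any row of coloured and frozen positions, where the frozen entries form a nonempty multichain. We use induction on $m$ and on the number of coloured positions. As $T$ is nonempty, the case $m=0$ holds. If there are no coloured positions, $T$ is a simplex. Otherwise choose a position, of colour $i$ say, next to a frozen entry $p$. Let $T'\subseteq T$ be obtained by freezing this position to $p$. For a vertex $v$ of colour $i$ let $v'$ result from writing $p$ there. Replacing $v$ by $v'$ turns facets of $T$ into facets of $T'$. So the link of $v$ lies in a cone in $T'$, and $T$ is homotopy equivalent to the wedge of $T'$ with the suspended links of the vertices $v\ne v'$. Each such link is a complex of the same kind with one colour fewer, hence $(m-2)$-connected. This completes the induction.
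\end{proof}

Assume that $\imath$ is not pyramidal, so that $|\mathcal C|\ge2$. Lemma \ref{lem:colour} applies in two cases.
\begin{itemize}
\item[(T1)] $S=X_2$ and $\psi(a,b,c)=\cl b$. Triples with the same outer coordinates differ by one change. Distinct triples with the same middle $b$ are within one change of $(b,b,b)$, by Lemma \ref{lem:local}.
\item[(T2)] $S=A_0\cap A_2$ and $\psi(b,c)=(\cl b,\cl c)$, with $S'$ the image of $\psi$. By Lemma \ref{lem:cluster}(4), each hinge is a whole fibre. Every other arc is within one change of a loop, and consecutive loops of a cluster are linked through the arc between them. Here $|S'|=s+1+\eta$.
\end{itemize}

Call $x\in P_r$ \emph{central} if $x\in P(V_1)$. For central $x$ let $\bar x\in P(\mathcal C)$ be the function $J\mapsto\cl{x(J)}$, and for all other $x$ let $\bar x=x$. A pair in $P(X_1)$ is \emph{short} if it lies in $P(A_0)\cup P(A_2)$, \emph{long} if it lies in $P(A_1)$, and \emph{bare} if it is neither. By Lemma \ref{lem:lift}, the projections from $P(X_2)$ to $P(A_i)$ and $P(V_i)$ are surjective.

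Let $\Gamma$ be the following multigraph on the vertices $\bar x$. Each bare pair $(x,y)$ gives its own edge from $\bar x$ to $\bar y$. In addition there is one edge $\bar e(v,v')$ for each ordered pair $v\ne v'$ that equals $(\bar x,\bar y)$ for some short pair $(x,y)$. We let $\bar e(v,v)$ denote the constant path.

\begin{prop}\label{prop:pi}
If $\imath$ is not pyramidal, then $K$ and $\Gamma$ have equivalent fundamental groupoids, and $\chi(\Gamma)=\zeta_P(E-B)$.
\end{prop}
\begin{proof}
We compose paths from left to right. The edge-path groupoid $\Pi K$ has generators $e(x,y)$ for $(x,y)\in P(X_1)$ and relations $e(x,y)e(y,z)=e(x,z)$ for $(x,y,z)\in P(X_2)$.

For each $\gamma\in P(\mathcal C)$ choose a central $y_\gamma$ with $\bar y_\gamma=\gamma$. The complex $T_\gamma$ of (T1) is simply connected, and forgetting the labels $0,1,2$ maps it simplicially to $K$. If $\bar y=\gamma$, let $\theta_y\in\Pi K$ be the image of any path from $(y_\gamma,1)$ to $(y,1)$ in $T_\gamma$. If $y$ is not central, let $\theta_y=1$. Put $g(x,y)=\theta_x\,e(x,y)\,\theta_y^{-1}$.

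\medskip
\noindent{\sf Claim:} For short pairs, $g(x,y)$ depends only on $(\bar x,\bar y)$, and it is trivial if $\bar x=\bar y$.

\smallskip
If $(x,y),(x',y)\in P(A_0)$ and $\bar x=\bar x'=\gamma$, then $(x,1),(y,2),(x',1)$ is a path in $T_\gamma$. Hence $g(x,y)=g(x',y)$. Dually, $g(x,y)=g(x,y')$ if both pairs lie in $P(A_2)$ and $\bar y=\bar y'$. These two moves settle the pairs with a member that is not central. If both members are central, then by Lemmas \ref{lem:cluster}(2),(3) and \ref{lem:lift} one move leads into $P(A_0\cap A_2)$. There, all pairs with the same $(\bar x,\bar y)$ are linked by moves, because the graphs of (T2) are connected.

If $\bar x=\bar y$, then every value of $\bar x$ is a cluster containing an arc, hence containing a looped vertex. Lemma \ref{lem:lift} gives $z\in P(L)$ with $\bar z=\bar x$, and $g(x,y)=g(z,z)=1$. This proves the claim.

\medskip
By the claim, $g$ defines a functor $\Psi:\Pi\Gamma\to\Pi K$. We define $\Phi:\Pi K\to\Pi\Gamma$ by sending a bare pair to its edge, a short pair $(x,y)$ to $\bar e(\bar x,\bar y)$, and a long pair $(x,z)$ to $\bar e(\bar x,\bar y)\bar e(\bar y,\bar z)$, where $(x,y,z)\in P(X_2)$. By Lemma \ref{lem:cluster}(2) and its dual, $\bar y$ does not depend on the choice of $y$, and $\bar y\in\{\bar x,\bar z\}$ if $(x,z)$ is also short. So $\Phi$ is well defined, and it respects the relations by construction.

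On the vertices of $T_\gamma$ put $\tau(x,0)=\bar e(\bar x,\gamma)^{-1}$, $\tau(y,1)=1$ and $\tau(z,2)=\bar e(\gamma,\bar z)$. Then $\Phi$ sends the image of each edge $vv'$ of $T_\gamma$ to $\tau(v)^{-1}\tau(v')$. Therefore $\Phi(\theta_y)=1$ for all $y$, and $\Phi\circ\Psi$ is the identity. Also $\Psi(\Phi(e(x,y)))=\theta_xe(x,y)\theta_y^{-1}$ for short and bare pairs, and these generate $\Pi K$. Thus $\Phi$ is an equivalence.

It remains to count, using \eqref{eq:count}, \eqref{eq:W} and Lemma \ref{lem:numbers}. We omit $\zeta_P$ from the notation. The vertices of $\Gamma$ are counted by
\[
u^{r-1}-U_1u^{\be+\be'+\nu}+U_0u^\ep .
\]
By Lemma \ref{lem:cluster}(2), the edges $\bar e(\bar x,\bar y)$ with $y$ not central correspond to $P(V_2)\setminus P(V_1\cap V_2)$. The dual statement holds for $x$ not central. Those with $x,y$ central correspond to the elements of $P(S')$ in (T2) that have a value off the diagonal. Together they give
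\[
U_1(u^{\al+\ep}-u^{\be+\eta})+U_1(u^{\al'+\ep}-u^{\be'+\eta})+U_0(u^\eta-1).
\]
By inclusion and exclusion over $A_0,A_1,A_2$, the bare pairs give
\[
u^{2r-1}-U_2\big(u^{\al+\al'+\ep}+(u^\al+u^{\al'})u^{\be+\be'+\nu}-u^{\al+\be'}-u^{\al'+\be}-u^{\be+\be'+\eta}+u^{\be+\be'}\big).
\]
Subtracting the vertices from $E$ and adding the edges, we obtain
\begin{align*}
&U_0(u^\eta-u^\ep)+U_1\big(Y+(u^\al+u^{\al'})(u^\ep-1)-(u^\be+u^{\be'})(u^\eta-1)\big)\\
&\quad+U_2\big(u^{\be+\be'}(u^\eta-1)-u^{\al+\al'}(u^\ep-1)-(u^\al+u^{\al'})Y\big)+U_3u^{\al+\al'}Y .
\end{align*}
This is the expansion of $B$ by powers of $u^h$.
\end{proof}

\begin{lema}\label{lem:conn}
If $P$ is connected, so is $K$.
\end{lema}
\begin{proof}
Every vertex occurs in a pair $x\preceq y$, by Lemma \ref{lem:lift}. Shuffling identifies these pairs with $P_{2r}$, and changing one entry of the shuffle leaves $x$ or $y$ fixed. By raising one entry at a time we can make any multichain constant, and for $p<q$ we can pass from the constant multichain at $p$ to the one at $q$.
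\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:wedge}]
By a theorem of Wall \cite[Proposition 3.3]{Wall}, a finite connected CW complex of dimension at most two with free fundamental group is homotopy equivalent to a wedge of circles and $2$-spheres. By Lemma \ref{lem:conn} and Propositions \ref{prop:dim} and \ref{prop:pi}, $K$ has the homotopy type of such a complex. The number of circles is $1-\chi(\Gamma)=1+\zeta_P(B-E)$. The number of $2$-spheres is then $\chi(K)-\chi(\Gamma)=\zeta_P(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:class}]
If $\imath$ is pyramidal, then $W=V$ and Proposition \ref{prop:W} gives (2). The implications $(2)\Rightarrow(3)\Rightarrow(4)$ are clear.

Suppose that $\imath$ is not pyramidal, and let $G$ be the $1$-skeleton of $\D(P)$. Let $t-1$ be the largest element of the cluster $\cl0$. Then $t\le r$. For central $x$ we have $x_t\in J$ if and only if $\cl{x(J)}\ne\cl0$, so $\bar x$ determines $x_t$. Thus $\bar x\mapsto x_t$ defines a map $\Gamma\to G$ that sends edges to edges or vertices.

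For $p<q$, Lemma \ref{lem:conn} gives a path in $K_\imath(\{p,q\})$ between the two constant multichains. By Lemma \ref{lem:lift}, the long pairs on this path have middles with entries in $\{p,q\}$. So its image under $\Phi$ is mapped to a walk from $p$ to $q$ inside the edge $pq$. Hence $\Gamma\to G$ has a right inverse up to homotopy. As $\D(P)$ contains a triangle,
\[
b_1(K)=b_1(\Gamma)\ge b_1(G)>b_1(\D(P)).\qedhere
\]
\end{proof}

If $P$ is an antichain, then $K\cong\D(P)$ for every $\imath$. The next statement completes the classification and shows when $2$-spheres occur.

\begin{coro}\label{cor:small}
Suppose that $\imath$ is not pyramidal.
\begin{enumerate}
\item If $\dim\D(P)\le2$, then $K$ is homotopy equivalent to a graph. If $\dim\D(P)\ge4$, then $H_2(K)\ne0$.
\item If $\dim\D(P)=1$, then $K\simeq\D(P)$ if and only if every factor \eqref{eq:runs} satisfies $M_i=N_i+1$ for $1\le i<j$.
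\end{enumerate}
\end{coro}
\begin{proof}
We have $\nu\ge\ep$ and
\[
u^hY-u^\ep+1=u^h(u^\be-1)(u^{\be'}-1)+\big(u^{h+\be+\be'}(u^\nu-1)-(u^\ep-1)\big).
\]
So $B$ has nonnegative coefficients as a polynomial in $u-1$. It is divisible by $(u-1)^3$, and the coefficient of $(u-1)^4$ is at least $\al\al'\be\be'>0$. This gives (1).

For (2) it now suffices to compare Euler characteristics, component by component. We have $E(1)=1$ and $E'(1)=s-1-r+h+\be+\be'+\nu=-1-|V\setminus V_1|$. Hence $\chi(K)=\chi(\D(P))-f_1|V\setminus V_1|$. By \eqref{eq:mid}, the stated condition is equivalent to $V_1=V$.
\end{proof}

\begin{ej}
The map with values $1,2,4$ has the word $\pp\pp\qq\pp\qq\qq$. Here $s=\be=\be'=\eta=1$, $\al=\al'=2$ and $h=\nu=\ep=0$. For connected $P$ we get a wedge of
\[
1-f_0+f_1+f_3+2f_4+f_5\ \text{ circles and }\ f_3+4f_4+4f_5+f_6\ \text{ two-spheres.}
\]
The chain with three elements gives the circle found in \cite[Example 4.1]{NW}. The chain with four elements gives four circles and one $2$-sphere.
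\end{ej}

\section{A further family and an open question}\label{sec:final}

Let $H\subseteq[r]$. Define $x\preceq_{\imath,H}y$ by requiring \eqref{eq:def} for $t\notin H$, and only $x_t\ge y_t$ for $t\in H$. Let $K_{\imath,H}(P)$ be the clique complex. The relations $\preceq_{\imath,\kappa}$ of \cite[Section 4]{NW} are the cases in which $\imath(H)$ is a union of maximal runs of the letter $\pp$. For $H=[r]$ we get the dual of M\"uhle's componentwise order \cite{Muehle}, which preserves homotopy types by \cite[Proposition 4.3]{NW}. Put $\jmath(0)=0$ and
\[
\jmath(t)=\imath(t)\ \text{ for }t\notin H,\qquad \jmath(t)=\max\{2t,\jmath(t-1)+1\}\ \text{ for }t\in H .
\]
The following answers \cite[Question 4.4]{NW}, read as a question about all posets at once.

\begin{teo}\label{teo:H}\
\begin{enumerate}
\item $K_{\imath,H}(P)\simeq\D(P)$ for all $P$ if and only if $\jmath$ is strictly increasing and pyramidal.
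\item $K_{\imath,H}(P)$ is homeomorphic to $\D(P)$ for all $P$ if and only if $\jmath(t)\in\{2t-1,2t\}$ for all $t$ and $\jmath(t+1)=2t+1$ for all $t\in H\setminus\{r\}$. In this case $\preceq_{\imath,H}$ equals $\preceq_\jmath$.
\end{enumerate}
\end{teo}
\begin{proof}
Write $K(P)=K_{\imath,H}(P)$ and $\lambda(t)=\jmath(t)-t$. Let $R$ be the set of $(a,b)\in V^2$ such that
\[
a\ge t\Rightarrow b\ge\lambda(t)\ \text{ and }\ a<t\Rightarrow b\le\lambda(t)\quad(t\notin H),\qquad a\ge t\Rightarrow b\ge t\quad(t\in H).
\]
Then $x\preceq_{\imath,H}y$ if and only if all values of $(x,y)$ lie in $R$. The set $R$ is closed under coordinatewise minima and maxima, and we view it as a directed graph. It has loops at $0$ and $r$. As before, the relation is contained in a partial order along which each entry $x_t$ is monotone.

\smallskip
\noindent{\sf Necessity in (1).} Let $d<d'$ be consecutive looped vertices of $R$, and suppose that they are not adjacent. Then no arc joins $[0,d]$ and $[d',r]$, since taking its maximum with $(d,d)$ and then the minimum with $(d',d')$ would join $d$ and $d'$. Put $t=d+1$ and consider the simplicial map $\pi:K(P)\to\D(P)$, $x\mapsto x_t$.

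Let $(x^0,\dots,x^m)$ be a simplex with $x^{i-1}_t\ne x^i_t$, and let the ideal $J$ contain just one of these two elements. Then $x^0(J),\dots,x^{i-1}(J)$ lie on one side of the gap between $d$ and $d+1$, and $x^i(J),\dots,x^m(J)$ lie on the other. Each member of one group is adjacent to each member of the other, so one group has no looped vertex. Its members are then distinct, so it has at most $r-1$ of them. This leaves at most $2r-2$ choices for $i$. Hence $\pi$ maps into the $(2r-2)$-skeleton.

By assumption $K(C)$ is contractible for every chain $C\subseteq P$. The carrier lemma \cite[Lemma 10.1]{Bjorner} says that maps carried by a contractible carrier exist and are unique up to homotopy. It gives a map $\sigma:\D(P)\to K(P)$ that sends each $\D(C)$ into $K(C)$, and it shows that $\pi\circ\sigma$ is homotopic to the identity. This is impossible if $\D(P)$ is a sphere of dimension $2r-1$. So $d$ and $d'$ are adjacent.

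For any looped $a$, the definitions give $\lambda(t)\le a$ for $t\le a$, and $\lambda(t)\ge a$ for $t>a$ outside $H$. If $(d',d)\in R$, then $H$ misses $(d,d']$ and $\lambda=d$ there. If $(d,d')\in R$, then $\lambda(t)\ge d'$ for all $t>d$ outside $H$. In this case $d+1\in H$ forces $(d+1,d+1)\in R$, that is, $d'=d+1$. So $\lambda(d+1)\ge d'$ whether or not $d+1\in H$, and it follows that $\lambda=d'$ on $(d,d']$. Thus $\jmath$ is strictly increasing and pyramidal.

\smallskip
\noindent{\sf Sufficiency in (1).} Let $\Lambda(a)=\lambda(t)$ for the least $t>a$ outside $H$, and $\Lambda(a)=r$ if there is none. Put $\lambda(r+1)=r$. As $\lambda$ is weakly increasing,
\begin{equation}\label{eq:R}
R=\{(a,b):\lambda(a)\le b\le\Lambda(a)\}\ \supseteq\ \{(a,b):\lambda(a)\le b\le\lambda(a+1)\},
\end{equation}
and the right side is the set of arcs of $D_\jmath$. Let $L=\{d_0<\dots<d_k\}$ be the set of looped vertices of $D_\jmath$. It contains all values of $\lambda$ and $\Lambda$. Let $\rho:V\to L$ fix $L$ and send $a\notin L$ to $\lambda(a)$. Then $\rho$ is admissible and $(a,\rho a)\in R$.

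Let $(a,b)\in R$. Then $(a,\rho b)\in R$ by \eqref{eq:R}. We check that $(\rho a,\rho b)\in R$. If $\rho a>a$, this pair is the maximum of $(a,\rho b)$ and $(\rho a,\rho a)$. If $\rho a<a$, then $\lambda(a+1)=\lambda(a)<a$. So $a+1\notin H$ and $b=\rho a$, and the pair is a loop. By the dual of Lemma \ref{lem:retract}, $K(P)$ collapses onto the subcomplex $K'$ induced on $P(L)=P_k$, where the relation is reflexive.

Consider the simplicial map $K'\to\D(P)$, $x\mapsto x_k$. By Quillen's fibre lemma \cite[Theorem 10.5]{Bjorner}, it is a homotopy equivalence if the preimage of each closed simplex $\D(C)$ is contractible. Let $p=\max C$. On the preimage, replace $x_k,x_{k-1},\dots,x_1$ by $p$ in turn. The step for $x_i$ changes nothing at ideals containing $p$. At the other ideals it replaces a value $a\le d_i$ by $\min\{a,d_{i-1}\}$. Now $R$ is closed under minima and contains $(d_{i-1},d_{i-1})$ and one of $(d_{i-1},d_i)$, $(d_i,d_{i-1})$. So Lemma \ref{lem:retract} or its dual applies to each step, and the preimage collapses to a point.

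\smallskip
\noindent{\sf Proof of (2).} If the complexes are homeomorphic for all $P$, then $\jmath$ is pyramidal by (1). The chain with two elements shows that the undirected graph of $R$, without loops, is a path. It contains the connected graph of $D_\jmath$ on the same vertices, so equality holds in \eqref{eq:R}. As there are no triangles, all pyramids have length two, that is, $\jmath(t)\in\{2t-1,2t\}$. For such $\jmath$, equality in \eqref{eq:R} means that $\lambda(t+1)=t$ for all $t\in H\setminus\{r\}$. Conversely, under these conditions $\preceq_{\imath,H}$ equals $\preceq_\jmath$, which gives a subdivision by \cite[Theorem 1.1]{NW}.
\end{proof}

For $H\ne\emptyset$ we have not determined the homotopy type when the condition in Theorem \ref{teo:H}(1) fails.

\begin{ques}
In that case, is every component of $K_{\imath,H}(P)$ homotopy equivalent to a wedge of spheres?
\end{ques}

\end{document}
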